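# Almost every multiset of boxes tiles: Hardy–Ramanujan formulas for squares, cubes and all boxes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p(m_1,\dots,m_d)$ count the multisets of integer-sided boxes that tile an $m_1\times\dots\times m_d$ box of volume $N$. The pieces of such a multiset must fit individually and have total volume $N$. We prove that these two conditions suffice for all but a proportion $\exp(-N^{c_d})$ of multisets, in every dimension and uniformly in the side lengths. This gives an asymptotic formula for $p(m_1,\dots,m_d)$, with relative error $O_d(N^{-1/2})$, for boxes of every shape. In particular we obtain asymptotic formulas for $p(n,n)$ and $p(n,n,n)$, for which only the leading term of the logarithm was known.

## 1. Introduction

We identify a tuple $x$ of positive integers with the box having those side lengths. We write $|x|$ for its volume, and $x\le y$ for coordinatewise inequality.

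Fix $d\ge2$ and a *host* box $m=(m_1\le\dots\le m_d)$ of volume $N=|m|$. Let $p(m)$ be the number of multisets of integer-sided boxes, called *pieces*, that can be arranged into an axis-parallel tiling of $m$. Pieces may be rotated, and congruent pieces are identified. In dimension one this is the ordinary partition function.

A piece fits in the host exactly when its sorted list of sides, its *type*, belongs to
$$\Theta=\{\theta:\ 1\le\theta_1\le\dots\le\theta_d,\ \theta\le m\}.$$
Let $U(m)$ be the number of multisets of such types with total volume $N$. It is the coefficient of $e^{-tN}$ in
$$Z(t)=\prod_{\theta\in\Theta}\bigl(1-e^{-t|\theta|}\bigr)^{-1}.$$
Clearly $p(m)\le U(m)$.

### Previous results

Gajdzica, Visser and Zakarczemny [3] found the asymptotics of $p(2,n)$. Gajdzica and Zakarczemny [5, 6] found the leading term of $\log p(k,n)$ for fixed $k$, and proved $\log p(n,n)\sim\frac{\pi}{\sqrt3}n\sqrt{\log n}$. On the basis of computations for $n\le8$, they suggested that $p(n,n)/U(n,n)$ may tend to $1$.

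The strongest previous results are due to Gajdzica, Visser, Zakarczemny and Żmija [4]. They proved $p(m)\sim U(m)$ when **all sides but one are fixed**. For fixed $k$, with $H_k=\sum_{i\le k}1/i$, this gives
$$p(k,n)\sim F(k,n):=\frac{(k!)^{k-\frac12}\pi^{\binom k2}}{2\sqrt{2^kkn}}\Bigl(\frac{H_k}{6kn}\Bigr)^{\frac{k^2+1}4}e^{\pi\sqrt{2kH_kn/3}}. \tag{1}$$
They report that Newton obtained (1) independently. When several sides grow as fixed powers of a parameter, they determined the leading term of $\log p(m)$.

In [4, §6] they ask for multiplicative asymptotics for $p(n,n)$ and $p(n,n,n)$, and for the limit of $p/U$ in these cases. They also ask for the range of $k$ in which (1) holds. We answer these questions.

### New results

**Theorem 1.** For every $d\ge2$ there are $c_d>0$ and $N_d$ such that every host of volume $N\ge N_d$ satisfies
$$1-\exp(-N^{c_d})\le \frac{p(m)}{U(m)}\le1 .$$

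No relation among the side lengths is assumed. We do not compute $c_d$, but a stretched exponential is the right form of bound. For $n\ge5$, two squares of side $\lfloor n/2\rfloor+1$, completed by unit squares, do not tile $n\times n$. For that host, $1-p/U\ge1/U=\exp(-N^{1/2+o(1)})$.

**Theorem 2.** Let $t>0$ be the unique minimiser of $e^{tN}Z(t)$, and let $\sigma^2=(\log Z)''(t)$. As $N\to\infty$, uniformly over all $d$-dimensional hosts,
$$p(m)=\frac{e^{tN}Z(t)}{\sqrt{2\pi}\,\sigma}\bigl(1+O_d(N^{-1/2})\bigr)\sim\sqrt{\frac{t}{4\pi N}}\;e^{tN}Z(t).$$

Below, $\gamma$ is Euler's constant, $\operatorname{Li}_2$ is the dilogarithm, and $\zeta(s,x)$ is the Hurwitz zeta function.

**Corollary 3.** (a) Put
$$\Psi_n(\tau)=n\tau+\frac n\tau\Bigl[\frac{\pi^2}{12}\Bigl(\log\frac n\tau+\gamma\Bigr)+\frac{\zeta'(2)}2-\sum_{a\ge1}\frac{\operatorname{Li}_2(e^{-a\tau})}a\Bigr]+\frac{\zeta(3/2)}4\sqrt{\frac{\pi n}\tau}.$$
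Then, with the minimum taken over $\frac12\sqrt{\log n}\le\tau\le\sqrt{\log n}$,
$$p(n,n)\sim\frac{(\frac{\pi^2}{12}\log n)^{5/16}}{2^{5/4}\pi^{3/4}\,n^{13/8}}\exp\bigl(\min_\tau\Psi_n(\tau)\bigr).$$

(b) Put
$$G_n(s)=\tfrac16\bigl(\zeta(s)^3+3\zeta(s)\zeta(2s)+2\zeta(3s)\bigr)-\tfrac12\bigl(\zeta(s)^2+\zeta(2s)\bigr)\zeta(s,n+1).$$
Let $\Phi_n(t)$ be the sum of the residues of $\Gamma(s)\zeta(s+1)G_n(s)t^{-s}$ at $s=1,\frac12,\frac13,0,-1$. Then, with the minimum taken over $\frac14\le tn^{3/2}/\log n\le1$,
$$p(n,n,n)\sim\frac{\sqrt{\log n}}{4\cdot3^{1/4}\,n^{9/4}}\exp\bigl(\min_t\,(tn^3+\Phi_n(t))\bigr).$$

**Corollary 4.** As $n\to\infty$, uniformly for $1\le k\le n$,
$$\frac{p(k,n)}{F(k,n)}=\exp\Bigl(-\frac\pi{16}\sqrt{\frac{k^7H_k}{6n}}\Bigr)+o(1).$$
Thus (1) holds if and only if $k^7\log k=o(n)$.

### Method

The tilings in [4] are completed with rods and unit cubes. In a cube of dimension at least three, these carry only a polynomially small share of the volume. Moreover, a typical multiset contains many pieces almost as long as the host.

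We use absorption, a strategy familiar from extremal combinatorics [7].

1. A small share of the pieces is assembled into a *reservoir*. The reservoir can fill any sufficiently small family of holes, and whatever is left of it assembles into copies of one fixed box.
2. The other pieces are glued into stacks, which reduces their number by a power of $N$.
3. The stacks are packed so that the holes they leave are few and have small total volume.

The probabilistic model goes back to Fristedt [2]. Lemmas 5 and 8 adapt [4, Lemmas 5.1 and 3.4]. The first step of Lemma 7 is a fractional form of the perfect packing theorem of Coffman et al. [1]. We prove everything we use from these sources.

## 2. The probabilistic model

### Reduction to a sequence of hosts

It suffices to work along a sequence of hosts with $N\to\infty$ and
$$m_i=N^{\alpha_i+o(1)},\qquad 0=\alpha_1=\dots=\alpha_r<\alpha_{r+1}\le\dots\le\alpha_d,\qquad\sum_i\alpha_i=1,$$
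where $0\le r<d$, and to allow constants to depend on $\alpha$.

Indeed, if Theorem 1 failed, there would be hosts of volumes $N_j\ge j$ with $1-p/U>\exp(-N_j^{1/j})$. A subsequence has the form above, and a bound $\exp(-N^{c(\alpha)})$ along it gives a contradiction. The same argument applies to Theorem 2.

We fix such a sequence and take $N$ large. The notation $A\lessapprox B$ means $A\le N^{o(1)}B$.

The axes $i\le r$ are *short* and the others are *long*. The *footprint* of a box is the tuple of its first $r$ sides. Let $\mathcal A$ be the set of footprints of types, and put
$$V=m_1\cdots m_r,\qquad S=\sum_{a\in\mathcal A}\frac1{|a|},\qquad L=(\log N)^{d-r-1}.$$
Then $\#\mathcal A$, $|a|$ and $S$ all lie between $1$ and $V=N^{o(1)}$. If $r=0$, there is one empty footprint, of volume $1$. All estimates below are uniform in $a\in\mathcal A$.

We often use the elementary bound
$$\#\{x\in\{1,\dots,N\}^k:\ |x|\le v\}\le v(1+\log N)^{k-1}. \tag{2}$$

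### Counting types

Let $\Theta_{a,\tau}$ be the set of types with footprint $a$ and with $\theta_i\le m_iN^{-\tau}$ on every long axis. Let $D_{a,\tau}(v)$ count those of volume at most $v$.

For $0<s<1$ and $0\le\tau<1-s$, let $\Delta(s,\tau)$ be the volume, in the coordinates $y_{r+1},\dots,y_{d-1}$, of the polytope
$$0\le y_{r+1}\le\dots\le y_d,\qquad y_i\le\alpha_i-\tau,\qquad \sum_{i>r}y_i=s.$$
If $r=d-1$, put $\Delta=1$. A small perturbation of $y=s\alpha$ is an interior point when $\tau=0$, so $\Delta(s,0)>0$. Also $\Delta(s,\tau)\to\Delta(s,0)$ as $\tau\to0$.

**Lemma 5.** For all $v>0$ we have $D_{a,\tau}(v)\ll Lv/|a|$. If $v=N^{s+o(1)}$, then
$$D_{a,\tau}(v)=(\Delta(s,\tau)+o(1))\,Lv/|a|.$$

*Proof.* The first claim follows from (2). The second is immediate if $r=d-1$.

Otherwise fix $\theta_{r+1},\dots,\theta_{d-1}\le N$, with product $\Pi$. Put $y_i=\log\theta_i/\log N$ for $r<i<d$, and define $y_d$ by $\sum y_i=s$. The number of admissible values of $\theta_d$ is at most
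$$x=\frac v{|a|\Pi}=N^{y_d+o(1)}.$$
It is $(1+o(1))x$ if $y$ is inside the polytope and $o(x)$ if $y$ is outside, uniformly at any fixed distance from the boundary.

The measure giving mass $1/(L\Pi)$ to each such $y$ converges weakly to Lebesgue measure on $[0,1]^{d-r-1}$. The boundary of the polytope is a null set, so summing proves the claim. ∎

### Independent multiplicities

Let $t$ be as in Theorem 2 and put $M=1/t$. Let $X_\theta$, for $\theta\in\Theta$, be independent with
$$\mathbb P(X_\theta\ge k)=e^{-k|\theta|/M}\qquad(k=0,1,2,\dots).$$
We regard them as the multiplicities of a random multiset, of volume $T=\sum|\theta|X_\theta$. Then
$$\mathbb P(T=N)=\frac{U(m)}{e^{tN}Z(t)}. \tag{3}$$
Conditionally on $T=N$, the multiset is uniform among those counted by $U(m)$. By the choice of $t$, we have $\mathbb ET=N$ and $\operatorname{Var}T=\sigma^2$.

Put $Y_\theta=|\theta|X_\theta/M$ and $\psi(x)=x/(e^x-1)$. With $x=|\theta|/M$,
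$$\mathbb EY_\theta=\psi(x),\qquad\operatorname{Var}Y_\theta=\frac{(x/2)^2}{\sinh^2(x/2)},\qquad\mathbb P(Y_\theta>y)\le e^{-y}. \tag{4}$$

Thus $N=M\sum_\theta\psi(|\theta|/M)$. The right side increases with $M$. By Lemma 5 and partial summation, it equals $N^{2s+o(1)}$ at $M=N^s$, for fixed $0<s<1$. Hence
$$M=N^{1/2+o(1)}.$$

Let $h$ be smooth, decreasing and integrable on $[0,\infty)$. Lemma 5 and dominated convergence give
$$\sum_{\theta\in\Theta_{a,\tau}}h\Bigl(\frac{|\theta|}M\Bigr)=-\int_0^\infty D_{a,\tau}(Mx)h'(x)\,dx=\Bigl(\Delta(\tfrac12,\tau)\int_0^\infty h+o(1)\Bigr)\frac{LM}{|a|}. \tag{5}$$
The mean and variance functions in (4) have integrals $\zeta(2)$ and $2\zeta(2)$. Therefore
$$N\sim\zeta(2)\,\Delta(\tfrac12,0)\,SLM^2,\qquad\sigma^2\sim2NM. \tag{6}$$
Either $L\to\infty$ or $\Delta=L=1$. In both cases (6) gives $M\le\sqrt N$ for large $N$.

**Lemma 6.** $\mathbb P(T=N)=(1+O(N^{-1/2}))/(\sqrt{2\pi}\,\sigma)$.

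*Proof.* Put $J=N/M\ge\sqrt N$ and $\chi(u)=\mathbb Ee^{iu(T-N)/M}$. Then
$$\mathbb P(T=N)=\frac1{2\pi M}\int_{-\pi M}^{\pi M}\chi(u)\,du,\qquad|\chi(u)|^{-2}=\prod_\theta\Bigl(1+\frac{\sin^2(u|\theta|/2M)}{\sinh^2(|\theta|/2M)}\Bigr).$$

By Lemma 5 and (6), there are $\asymp J$ types of volume at most $M$. Their factors give $|\chi(u)|\le e^{-cJu^2}$ for $|u|\le1$, with a constant $c>0$.

For $1\le|u|\le\pi M$, put $\xi=u/M$ and use the types $(1,\dots,1,v)$ with $v\le k:=\lfloor N^{1/(5d)}\rfloor$. If $|\xi|\le\pi/k$, each has $|\sin(\xi v/2)|\ge v/(\pi M)$. Otherwise, one of any two consecutive values of $v$ has
$$|\sin(\xi v/2)|\ge\tfrac12|\sin(\xi/2)|\ge\frac1{2k}\ge\frac v{2M}.$$
In both cases $|\chi(u)|\le e^{-ck}$.

On the complex disc $|u|\le\frac12$, the derivative of $\log\mathbb Ee^{iuY_\theta}$ has modulus at most $2\psi(|\theta|/2M)$. By (5), $\log\chi$ is therefore analytic and $O(J)$ there. For real $|u|\le J^{-1/3}$, Cauchy's estimates give
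$$\chi(u)=e^{-\sigma^2u^2/(2M^2)}\bigl(1+bu^3+O(Ju^4+J^2u^6)\bigr),$$
where $b=O(J)$ does not depend on $u$. The odd term integrates to zero, and $\sigma^2/M^2\sim2J$. Integration gives the result, with relative error $O(1/J)$. ∎

By (3), (6) and Lemma 6, **Theorem 2 follows from Theorem 1**. Sections 3–6 prove Theorem 1.

## 3. Deterministic tiling lemmas

The first two lemmas subdivide the short axes. They tolerate a fixed relative error in the prescribed proportions, whatever the side lengths.

**Lemma 7.** Let $\rho$ be a probability vector on $\{1,\dots,n\}$. Suppose that $g\le\rho\le\frac76g$ for some nonincreasing $g\ge0$. Then there is a random partition of $n$ in which the parts equal to $k$ have expected total size $n\rho(k)$, for every $k$.

*Proof.* Encode a partition by its vector of multiplicities. Let $\mathbf e_k$ be the basis vectors, and put $\mathbf u_j=\mathbf e_1+\dots+\mathbf e_j$ and $\mathbf u_0=0$.

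We first show, by induction on $\ell$, that for $1\le j\le\ell$ some random partition of $\ell$ has mean proportional to $\mathbf u_j$. If $j<\ell$, split $\ell$ at a uniformly random interior integer. The mean is proportional to $\mathbf u_{\ell-1}$, and we then apply the induction hypothesis to every part larger than $j$. If $j=\ell>1$, mix the case $j=\ell-1$ with the one-part partition. Comparing total sizes shows that the mean is $\frac{2\ell}{j(j+1)}\mathbf u_j$.

Let $\mathcal C$ be the convex cone generated by the partitions of $n$. It contains $\mathbf u_1,\dots,\mathbf u_n$. It also contains
$$\mathbf e_k+\frac4{k+1}\mathbf u_k\quad(k\le n/2),\qquad\mathbf e_k+\frac2{n-k+1}\mathbf u_{n-k}\quad(n/2<k\le n). \tag{7}$$
For the first vector, take $\lfloor n/k\rfloor-1$ parts equal to $k$ and split the remainder $\ell\in[k,2k)$ as above with $j=k$. Then rescale and add a nonnegative multiple of $\mathbf u_k$. For the second, take one part $k$ and use $j=\ell=n-k$.

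Write $\rho(k)=(1+\epsilon_k)g(k)$ with $0\le\epsilon_k\le\frac16$. We must show that $\sum_k\rho(k)\mathbf e_k/k\in\mathcal C$. Since $g$ is a nonnegative combination of indicators of initial intervals, it suffices to treat, for each $j\le n$, the vector
$$\sum_{k\le j}\frac{1+\epsilon_k}k\mathbf e_k=\sum_{k\le j}\frac{\epsilon_k}k\mathbf e_k+\sum_{i\le j}\frac{\mathbf u_i}{i(i+1)}+\frac{\mathbf u_j}{j+1}.$$
Complete each term $\epsilon_k\mathbf e_k/k$ to a multiple of its vector in (7). This uses $\mathbf u_i$ only for $k=i$ and for $k=n-i>i$, and so only when $i\le j$. The total coefficient of $\mathbf u_i$ required is at most $\frac16\cdot\frac{4+2}{i(i+1)}$, which is available. ∎

A *pattern* is a tiling of $(m_1,\dots,m_r)$ by translates of boxes in $\mathcal A$. Its tiles are called *slots*. For $r=0$ there is one pattern, with one slot.

**Lemma 8.** Let $(\pi_a)$ be a probability vector on $\mathcal A$ with $c\le|a|\pi_a\le\frac76c$ for all $a$ and some $c>0$. There is a random pattern, taking at most $V$ values, in which the slots of shape $a$ occupy an expected proportion $\pi_a$ of the volume.

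*Proof.* Assume $r\ge1$, and define
$$g_1(k)=\frac{\mathbf 1_{k\le m_1}}k,\qquad g_i(k)=\frac{\mathbf 1_{k\le m_i}}k\sum_{j\le k}g_{i-1}(j).$$
Averages of initial segments of a nonincreasing sequence are nonincreasing, so every $g_i$ is nonincreasing. Also $g_i(k)$ is the sum of $1/(a_1\cdots a_i)$ over the admissible $a_1\le\dots\le a_i=k$.

Hence, under $\pi$, the conditional law of $a_i$ given $a_{i+1},\dots,a_r$ lies between $g$ and $\frac76g$, where $g$ is a multiple of $g_i(k)\mathbf 1_{k\le a_{i+1}}$. For $i=r$ the indicator is omitted.

Cut axis $r$ by Lemma 7, using the law of $a_r$. Cut each resulting slab along axis $r-1$, using the corresponding conditional law, and continue in this way. A uniformly random point then lies in a slot of shape $a$ with probability $\pi_a$. By Carathéodory's theorem, $\#\mathcal A\le V$ patterns suffice. ∎

Call a box *dyadic* if all its sides are powers of two.

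**Lemma 9.** Let $z$ be dyadic. Suppose a multiset of dyadic boxes $y\le z$ contains at least $2d$ copies of every such $y$, and has total volume divisible by $|z|$. Then it can be assembled into copies of $z$.

*Proof.* Let $|z|=2^n$, where we may assume $n\ge1$. Say that a box of volume $2^k$ has level $k$. For $k=0,\dots,n-1$ in turn, we arrange that:

- no box has level below $k$;
- each shape of level $k$ occurs an even number of times;
- the original boxes of level at least $k$ are untouched.

This holds for $k=0$ because the total volume is even. At $k=n-1$ we finish by gluing identical boxes in pairs.

Suppose it holds for some $k<n-1$, and pair up identical boxes of level $k$. Order the shapes of level $k+1$ lexicographically. Every such shape $y$ except the last has indices $i<j$ with $y_i<z_i$ and $y_j>1$. Let $y^-$ be $y$ with side $j$ halved. Two copies of $y^-$ can be glued along axis $j$ to give $y$, or along axis $i$ to give a later shape.

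Reserve one pair of copies of $y^-$ for each such $y$. At most $d$ pairs of any shape are reserved, so this is possible. Glue every unreserved pair along any axis that keeps the result at most $z$.

Now go through the shapes $y$ in order, gluing the pair reserved for $y$ so that the number of copies of $y$ becomes even. The last shape then also occurs an even number of times, because the total volume is divisible by $2^{k+2}$. ∎

## 4. Typical multisets

### Parameters

Put
$$\beta=\frac1{10d},\qquad\delta=\frac1{100d^2},\qquad\varepsilon=2^{-(d+2)^2},\qquad q=\lceil N^{2\delta}\rceil,\qquad K=N^\eta.$$
Here $\eta>0$ is fixed and sufficiently small in terms of $d$ and $\alpha$. We use finitely many inequalities of the form $K^C\le N^c$, with $C,c>0$ depending only on $d$ and $\alpha$. Two further conditions on $\eta$ are pointed out where they occur.

Let $w$ be the power of two in $[K,2K)$. Define a dyadic box $z$ by $z_i=1$ on the short axes and
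$$m_iK^{-d-1}\le z_i<2m_iK^{-d-1}\quad\text{on the long axes}.$$
Then $z_i\ge Kw^2$ on the long axes, and $M\le|z|\ll NK^{-d-1}$.

A *brick* is a dyadic box $y\le z$ with $y_d\ge w$. A *shim* is a box $(y_1,\dots,y_{d-1},w+1)$ such that $(y_1,\dots,y_{d-1},w)$ is a brick. There are $N^{o(1)}$ shapes of bricks and shims. We call one *small* if its volume is at most $M$.

Put $R=\lfloor MK^{-1/2}\rfloor$. The *reservoir* $\mathcal R$ consists of $2R$ copies of each small brick and $R$ copies of each small shim. Some brick has volume in $(M/2,M]$, so
$$\operatorname{vol}\mathcal R=N^{1+o(1)}K^{-1/2}. \tag{8}$$

A piece of type $\theta$ is

- *light* if $|\theta|\le MN^{-\delta}$;
- *heavy* if $MN^{-\delta}<|\theta|\le MK$;
- *bulky* if $\theta_i>m_iK^{-d-3}$ for some long axis $i$.

We write a heavy type as $(u,x)$, where $x$ is its last and longest side. Then
$$x\ge(MN^{-\delta})^{1/d}\ge N^{1/(3d)},\qquad M/|u|\ge x/K\ge N^{1/(4d)}. \tag{9}$$

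**Proposition 10.** Conditionally on $T=N$, the following all hold with probability at least $1-\exp(-K^{1/2})$.

**(P1)** $|\theta|X_\theta\le MK$ for every $\theta$.

**(P2)** For each $a\in\mathcal A$, the pieces with footprint $a$ have total volume $(1+o(1))N/(S|a|)$. The bulky ones among them have total volume at most $\varepsilon N/(S|a|)$.

**(P3)** All the boxes of $\mathcal R$ can be assembled simultaneously, using at most half the pieces of each type.

**(P4)** Every heavy piece $(u,x)$ can be assigned its own light piece, its *filler*, congruent to $(u,j)$ with $j\le N^{2\beta}$ and $q\mid x+j$. This uses at most half the pieces of each type.

*Proof.* Lemma 6 gives $\mathbb P(T=N)\ge1/N$. It therefore suffices to work without conditioning and to exclude $N^{O(1)}$ events, each of probability at most $e^{-cK}$.

Property (P1) follows from (4).

We use the following concentration estimate. Let $\Sigma=\sum b_\theta Y_\theta$ with $0\le b_\theta\le b$, and let $\mu\ge\max(\mathbb E\Sigma,bK^3)$. Then
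$$\mathbb P\bigl(|\Sigma-\mathbb E\Sigma|>\mu K^{-1/2}\bigr)\le Ne^{-K}+2e^{-K/12}. \tag{10}$$
To see this, replace each $Y_\theta$ by $\min(Y_\theta,K)$. By (4), this changes $\Sigma$ with probability at most $Ne^{-K}$, and changes its mean by at most $Nbe^{-K}$. The new summands lie in $[0,bK]$ and have total variance at most $bK\mu$. Bernstein's inequality gives (10).

*(P2).* By (5) and (6), the expected volume with footprint $a$ is $(1+o(1))N/(S|a|)$. The bulky pieces contribute the proportion
$$1-\frac{\Delta(\frac12,(d+3)\eta)}{\Delta(\frac12,0)}+o(1)$$
of this expectation. We choose $\eta$ so small that this is less than $\varepsilon/2$. Now apply (10) with $b=1$ and $\mu=2N/(MS|a|)=N^{1/2+o(1)}$.

*(P3).* Let $y$ be a small brick or shim, so that $w\le|y|\le M$. A *cutting* of $y$ cuts each axis with $y_i\ge4$ at one integer in $[y_i/4,y_i/2]$. There are at least $8^{-d}|y|$ cuttings. Each has at most $2^d$ parts, all of which fit in the host.

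Side $i$ of any part lies in $[y_i/4,y_i]$, and $y_i$ is a power of two or $w+1$. Given $y$, the position and sides of one part determine the cutting. So each type occurs in at most $C=C(d)$ triples consisting of a shape $y$, a cutting and a part. Allot $\lfloor X_\theta/(2C)\rfloor$ pieces to each triple in which $\theta$ occurs.

Call a cutting of $y$ good if $X_\theta\ge2C\lceil M/|y|\rceil$ for all the types of its parts. These types have total volume at most $|y|$, so the cutting is good with probability at least $e^{-4C}$. A good cutting yields at least $M/|y|$ copies of $y$.

Greedily choose $\gg_d|y|$ cuttings of $y$ with pairwise disjoint sets of types. They are good independently. By Chernoff's bound, $\gg_d|y|$ of them are good, except with probability $e^{-c|y|}\le e^{-cK}$. We obtain $\gg_dM$ copies of $y$, which is more than $2R$.

*(P4).* Fix $u$ arising from a heavy type, and a residue $\nu$ modulo $q$. Put $\ell=M/|u|$ and $\mu=(\ell/q)\log N$.

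A heavy type $(u,x)$ has $\ell N^{-\delta}<x\le\ell K$, and its mean multiplicity is at most $\ell/x$. So the expected number of heavy pieces $(u,x)$ with $x\equiv-\nu$ is at most
$$(\delta+\eta+o(1))\mu.$$

Now consider the boxes $(u,j)$ with $N^\beta<j\le N^{2\beta}$ and $j\equiv\nu$. By (9), they fit in the host and have volume at most $MN^{-1/(20d)}$, so they are light. Their types are distinct, with mean multiplicities $(1+o(1))\ell/j$. The expected total number of pieces of these types is
$$(\beta+o(1))\mu.$$

Both counts have the form $\Sigma$ with $b=\ell N^{-\beta}$, and $\mu/b=N^{\beta-2\delta+o(1)}\ge K^3$. By (10), we may assume that both are within $o(\mu)$ of their means, for all $u$ and $\nu$.

A type is congruent to $(u,j)$ for at most $d$ pairs $(u,j)$, because $u$ is sorted. Allot $\lfloor X_\theta/(2d)\rfloor$ of its pieces to each pair. For given $u$ and $\nu$, rounding loses at most $N^{2\beta}/q+1=o(\mu)$ pieces. The supply of fillers is thus $(\beta/(2d)+o(1))\mu=(5\delta+o(1))\mu$, which exceeds the demand. ∎

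## 5. The reservoir fills holes exactly

A *hole* is a box that fits in the host and has some side at least $w^2$.

**Proposition 11.** Consider a family consisting of

- at most $MN^{-\delta/2}$ holes, of total volume $\lessapprox N/K$, and
- some copies of $z$.

If its total volume equals $\operatorname{vol}\mathcal R$, then the boxes of $\mathcal R$ tile the whole family.

*Proof.* **Filling the holes.** Pieces may be rotated, so we may sort the sides of each hole $h$. Then $h\le m$ and $h_d\ge w^2$. Write $h_d=i(w+1)+jw$ with $0\le i<w$ and $j\ge0$.

On each axis $k<d$, cut off as many intervals of length $z_k$ as possible, and split the remainder according to its binary expansion. On axis $d$, first cut off $i$ intervals of length $w+1$, and then treat the remaining length $jw$ in the same way. This cuts $h$ into $\lessapprox K^{d(d+1)}$ bricks and shims.

By repeated halving, a brick or shim of volume $v>M$ is tiled by at most $2v/M$ small ones. The number of small bricks and shims needed for all the holes is therefore
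$$\lessapprox MN^{-\delta/2}K^{d(d+1)}+\frac N{KM}\lessapprox\frac MK.$$
This is $o(R)$, so we can fill all the holes from $\mathcal R$. The volume that remains is a multiple of $|z|$.

**Removing the remaining shims.** Go through the small shim shapes other than $(1,\dots,1,w+1)$ in order of decreasing volume. Make the number of copies of the current shape divisible by $w$, by gluing fewer than $w$ pairs of shims of half its volume. Each shape gives up at most $2dw=o(R)$ copies in this process, so enough are available.

The total volume and the volume of every brick are divisible by $w$. Hence the number of shims $(1,\dots,1,w+1)$ is now divisible by $w$ as well.

Glue each group of $w$ identical shims $(u,w+1)$ to $w-1$ bricks $(u,w)$. The result is the brick $(u,2w^2)$. This uses at most $R+w$ copies of any small brick. Only bricks now remain, including at least $R/2$ copies of each small one.

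**Assembling copies of $z$.** Use small bricks to build $2d$ copies of every brick that is not small. This takes $\lessapprox|z|/M\lessapprox MK^{-d-1}$ small bricks, which is again $o(R)$. Every brick now occurs at least $2d$ times. Rescale axis $d$ by $1/w$ and apply Lemma 9. ∎

## 6. Proof of Theorem 1

Fix a multiset of volume $N$ satisfying (P1)–(P4). We show that it tiles the host. By Proposition 10, this gives $1-p/U\le\exp(-N^{\eta/2})$ along our sequence, as required.

Assemble the reservoir by (P3) and set it aside. The reservoir and the fillers each use at most half of each type, so we may take them to be disjoint. We shall pack all the pieces outside the reservoir so that Proposition 11 applies to the uncovered space.

We use one simple observation. Say that $x$ is *well inside* $y$ if $x\le y$ and $y_j-x_j\ge w^2$ for some $j$. If such an $x$ is placed in a corner of $y\le m$, its complement is a union of at most $d$ holes. To see this, extend $x$ to $y$ one axis at a time, starting with axis $j$.

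### Step 1. Reducing the number of shapes

Orient each remaining piece with its sides sorted. To each remaining heavy piece $(u,x)$ with $x\le m_d-N^{2\beta}$, glue its filler along axis $d$, rotating the filler as needed. Call these glued boxes, and all other remaining pieces, *blocks*. The *core* of a block is the block without its filler, if it has one.

Every block is at most $m$ coordinatewise and has volume at most $2MK$. It has the same footprint as its core, and each of its sides is at most twice the corresponding side of the core. By (P1), the number of blocks is at most $\sum_\theta MK/|\theta|\lessapprox MK$.

The number of distinct block shapes is $\lessapprox MN^{-\delta}$. Indeed, (2) and (9) show that there are

- $\lessapprox MN^{-\delta}$ light types;
- $\lessapprox N^{2\beta}MN^{-1/(4d)}$ heavy types with $x>m_d-N^{2\beta}$;
- $\lessapprox MK/q$ glued shapes, since their last side is divisible by $q$.

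The fillers are light, so by (P1) their total volume is $\lessapprox MK\cdot MN^{-\delta}\lessapprox N/K$.

Let $B_a$ be the total volume of the blocks with footprint $a$. By (P2) and (8),
$$\pi_a:=\frac{B_a}{N-\operatorname{vol}\mathcal R}=\frac{1+o(1)}{S|a|}.$$
Thus the probability vector $\pi$ satisfies the hypothesis of Lemma 8. Moreover $\pi_a\ge N^{-o(1)}$, so
$$\pi_aN-B_a=\pi_a\operatorname{vol}\mathcal R\ge N^{1-o(1)}K^{-1/2}. \tag{11}$$
This slack will cover our packing losses, which are $\lessapprox N/K$.

### Step 2. Stacks and compartments

Every block shape $x$ satisfies $\prod_{i>r}(x_i/m_i)\le2MKV/N\le N^{-1/3}$. Choose a long axis $j$ with $x_j\le m_jN^{-1/(3d)}$. Glue the blocks of shape $x$ along this axis in groups of $\lceil N^\delta\rceil$, with at most one smaller group. Call the results *stacks*. By Step 1,
$$\#\{\text{stacks}\}\lessapprox MKN^{-\delta}. \tag{12}$$

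Each stack has a *compartment*, defined as follows. First lengthen the stack by $w^2$ along its axis $j$. Then round the side on each long axis $i$ up to the nearest member of
$$\{\lfloor(1+1/K)^k\rfloor:k\ge0\}\cup\{m_i\}.$$
Rounding multiplies a side by at most $1+1/K$. The compartment $y$ satisfies $y\le m$ and $y_j\le m_jN^{-1/(4d)}$, and the stack is well inside it. There are $\lessapprox K^d$ compartment shapes.

Lengthening adds volume at most $2MKw^2$ per stack, and hence $\lessapprox K^4N^{1-\delta}$ in total. Rounding adds $O(N/K)$. So the total volume of the compartments exceeds that of the stacks by $\lessapprox N/K$.

The *kind* of a compartment $y$ is the set
$$I=\{i>r:\ y_i>m_iK^{-d-2}\}.$$
If $i\in I$, then $i\ne j$, so every core $\theta$ in the stack has $\theta_i\ge y_i/4>m_iK^{-d-3}$. In particular these cores are bulky. By (P2) and the bounds above,
$$\text{the compartments with footprint }a\text{ and nonempty kind have total volume at most }2\varepsilon\pi_aN. \tag{13}$$

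Write $\alpha(I)=\sum_{i\in I}\alpha_i$. Let $\mathcal I$ be the family of sets $I$ of long axes such that either $\alpha(I)<\frac12$, or $\alpha(I)=\frac12$ and $d\in I$.

Every kind belongs to $\mathcal I$. Indeed, a core in a compartment of kind $I\ne\varnothing$ satisfies
$$N^{1/2+o(1)}K\ge|\theta|\ge N^{\alpha(I)-o(1)}K^{-d(d+3)}.$$
If $d\notin I$, the lower bound gains the factor $\theta_d\ge N^{\alpha_{r+1}-o(1)}K^{-d-3}$, because $\theta$ is sorted. There are only finitely many numbers $\alpha(I)$, so for sufficiently small $\eta$ these inequalities force $I\in\mathcal I$.

The next property lets us keep compartments of different kinds from crossing:
$$\text{for any }I,I'\in\mathcal I\text{, some long axis lies outside }I\cup I'. \tag{14}$$
If this failed, then $\alpha(I)+\alpha(I')-\alpha(I\cap I')=1$. Both sets would then have weight $\frac12$ and be disjoint, yet both would contain $d$.

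### Step 3. Dividing the host

Split each long axis $i$ into *regular* intervals of length $z_i$, followed by one final interval of length in $[z_i,2z_i)$. There are $\asymp K^{d+1}$ intervals on each long axis.

Products of these intervals are *cells*. They partition $Q=\prod_{i>r}[0,m_i]$. A cell is *regular* if all its intervals are regular. The other cells occupy a proportion $O(K^{-d-1})$ of $Q$.

For $I\in\mathcal I$, an *$I$-flat* is the product of the full intervals $[0,m_i]$ for $i\in I$ and one regular interval on each other long axis. By (14), a flat occupies a proportion $O(K^{-d-1})$ of $Q$.

On each long axis, share the regular intervals as equally as possible among the at most $2^d$ members of $\mathcal I$. For every nonempty $I\in\mathcal I$, select all the $I$-flats whose intervals on the axes outside $I$ were given to $I$. By (14), the selected flats have disjoint interiors. Then select all the regular cells not yet covered, as $\varnothing$-flats.

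Let $f_I$ be the proportion of $Q$ occupied by the selected $I$-flats. Then
$$f_I\ge2^{-d(d+1)}\quad(I\ne\varnothing),\qquad\sum_{I\in\mathcal I}f_I=1-O(K^{-d-1}).$$

Take the random pattern given by Lemma 8 for $\pi$. For each $I$, assign a pattern to every selected $I$-flat, so that the number of flats receiving each pattern is within one of its proportional share.

The product of a slot of shape $a$ with its $I$-flat is a *container* of footprint $a$ and kind $I$. The containers have disjoint interiors. Those of footprint $a$ and kind $I$ have total volume
$$\pi_af_IN+O(VNK^{-d-1}). \tag{15}$$

Each container is a union of *sites*, which are the products of its slot with single cells. A site is regular if its cell is. By (15),
$$\text{the regular sites with footprint }a\text{ have total volume at least }\pi_aN-O(VNK^{-d-1}). \tag{16}$$

### Step 4. Placing the stacks

Let $y$ be a compartment shape of footprint $a$ and kind $I$. A *rack* for $y$ is a rectangular array of copies of $y$. It has one copy along each short axis, $\lfloor m_i/y_i\rfloor$ copies along each $i\in I$, and $\lfloor(z_i-w^2)/y_i\rfloor$ copies along each long axis $i\notin I$.

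A rack fits in the lower corner of any container of footprint $a$ and kind $I$. Its side is at least $m_i/2$ for $i\in I$. On the other long axes its side is $(1-O(1/K))z_i$, since both $y_i$ and $w^2$ are at most $z_i/K$. So the rack fills at least a proportion $2^{-d}$ of the container.

The *hull* of a rack so placed is the box formed by the sites that meet its interior. The hull has at most $1+O(1/K)$ times the volume of the rack. The rack is well inside its hull, because some long axis lies outside $I$.

For each compartment shape, take just enough racks to hold its stacks, and fill their compartments in lexicographic order. At most one rack per shape is incomplete. Thus the empty compartments have total volume $\lessapprox K^d\cdot NK^{-d-1}=N/K$. Consequently,
$$\text{the hulls needed for footprint }a\text{ have total volume at most }B_a+N^{1+o(1)}/K. \tag{17}$$

First place the racks of nonempty kind. By (13), those of footprint $a$ and kind $I$ need containers of total volume at most
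$$2^d(2\varepsilon+o(1))\pi_aN<\tfrac12\pi_af_IN.$$
By (15), each can be given its own container.

The hull of a rack of empty kind is a single regular site, and any regular site with the right footprint will serve. This includes unoccupied sites in the containers just used. By (11), the volume in (16) exceeds the volume in (17). So there are enough unoccupied regular sites for all the remaining racks.

Every piece outside the reservoir has now been placed.

### Step 5. Completing the tiling

An unoccupied regular site with footprint $a$ is a union of $|a|$ copies of $z$. The rest of the uncovered space consists of:

1. the complement of each stack in its compartment;
2. the empty compartments of each incomplete rack;
3. the complement of each rack in its hull;
4. the unoccupied irregular sites, and the parts of the host lying over irregular cells outside the selected flats.

Each region in items 1 and 3 is a union of at most $d$ holes, by the observation at the start of this section. The same is true in item 2, because a lexicographic final segment of an array is a union of at most $d$ subarrays. Item 4 consists of $\lessapprox K^{d(d+1)}$ holes.

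There are no more racks than stacks. By (12), there are therefore at most $MN^{-\delta/2}$ holes in all. By Steps 2–4, their total volume is $\lessapprox N/K$.

The multiset has volume $N$, so the uncovered volume is exactly $\operatorname{vol}\mathcal R$. Proposition 11 completes the tiling. This proves Theorem 1, and hence Theorem 2. ∎

## 7. Explicit formulas

Put $\phi(x)=-\log(1-e^{-x})$, so that $\log Z(t)=\sum_\theta\phi(t|\theta|)$. The Mellin transform of $\phi$ is $\Gamma(s)\zeta(s+1)$, and $\int_x^\infty\phi=\operatorname{Li}_2(e^{-x})$.

### Proof of Corollary 3

**(a)** For the square, $\Delta(\frac12,0)=\frac14$ and $L=2\log n$. By (6), the minimiser in Theorem 2 satisfies $tn\sim\pi\sqrt{(\log n)/12}$. So $\tau=tn$ lies in the stated interval.

Uniformly for $\tau$ in that interval and $t=\tau/n$,
$$\log Z(t)=\sum_{1\le a\le b}\phi(tab)-\sum_{a\ge1}\sum_{b>n}\phi(tab)+o(1),$$
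because the terms subtracted in excess have $a>b>n$.

The first sum has Dirichlet series $\frac12(\zeta(s)^2+\zeta(2s))$. Apply Mellin inversion and move the contour to $\operatorname{Re}s=-\frac12$. The poles at $1,\frac12,0$ show that this sum equals
$$\frac{\zeta(2)(\log\frac1t+\gamma)+\zeta'(2)}{2t}+\frac{\zeta(3/2)}4\sqrt{\frac\pi t}+\frac18\log t-\frac14\log2\pi+O(\sqrt t).$$

Since $\phi$ is decreasing,
$$\sum_{b>n}\phi(tab)=\frac{\operatorname{Li}_2(e^{-a\tau})}{ta}+O(\phi(a\tau)).$$
These errors sum over $a$ to $O(e^{-\tau})=o(1)$. Hence
$$tn^2+\log Z(t)=\Psi_n(\tau)+\tfrac18\log t-\tfrac14\log2\pi+o(1).$$

Also $\Psi_n(\tau)=(1+o(1))\,n\bigl(\tau+\frac{\pi^2\log n}{12\tau}\bigr)$ uniformly on the interval. So any minimiser of $\Psi_n$ is likewise asymptotic to $\pi\sqrt{(\log n)/12}$, and the term $\frac18\log t$ differs by $o(1)$ between the two minimisers. Theorem 2 now gives
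$$p(n,n)\sim\frac{t^{5/8}}{2\sqrt\pi\,(2\pi)^{1/4}\,n}\exp(\min\Psi_n),\qquad t\sim\frac\pi n\sqrt{\frac{\log n}{12}},$$
which is the claim.

**(b)** For the cube, $\Delta(\frac12,0)=\frac1{72}$ and $L=9\log^2n$. So the minimiser satisfies $t\sim\pi\log n/(4\sqrt3\,n^{3/2})$ and lies in the stated interval. Uniformly on that interval,
$$\log Z(t)=\sum_{a\le b\le c}\phi(tabc)-\sum_{a\le b}\sum_{c>n}\phi(tabc)+o(1).$$
Here the terms subtracted in excess have $b>c>n$, and they are negligible because $tn^2\ge\sqrt n$.

The Dirichlet series of the displayed difference is $G_n(s)$. Move the Mellin contour to $\operatorname{Re}s=-\frac52$. There is no pole at $-2$, since $G_n(-2)=0$. On the new line, Euler–Maclaurin summation gives $G_n(s)\ll|s|^{O(1)}n^{7/2}$. The remaining integral is thus $O(n^{7/2}t^{5/2})=o(1)$.

Hence $\log Z(t)=\Phi_n(t)+o(1)$, and Theorem 2 gives the formula. ∎

### Proof of Corollary 4

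Put $N=kn$ and
$$A=\zeta(2)H_k,\quad B=\frac{k^2}2,\quad C=\frac{(k!)^{k-1/2}}{(2\pi)^{k/2}},\quad t_0=\sqrt{\frac AN},\quad\lambda=t_0k^4=\pi\sqrt{\frac{k^7H_k}{6n}}.$$
Then $F(k,n)=\sqrt{t_0/(4\pi N)}\;Ct_0^Be^{2t_0N}$.

Let $P(x)=\prod_{b\ge1}(1-e^{-bx})^{-1}$. The transformation law of the Dedekind eta function is
$$P(x)=\sqrt{\frac x{2\pi}}\;e^{\zeta(2)/x-x/24}\,P(4\pi^2/x).$$
Comparison with an integral gives $0\le\log P(4\pi^2/x)\le x/24$. Multiplying over $x=as$ for $a\le k$, we obtain for every $s>0$
$$Z(s)\le\prod_{a\le k}\prod_{b\ge a}\frac1{1-e^{-sab}}=Cs^Be^{A/s-\omega}E(s), \tag{18}$$
where $0\le\omega\le sk^2$ and
$$E(s)=\prod_{1\le b<a\le k}\frac{1-e^{-sab}}{sab}.$$

By passing to subsequences, we may assume that $\lambda$ either tends to infinity or is bounded.

**Suppose $\lambda\to\infty$.** Then $k\to\infty$. The minimiser $t$ satisfies
$$N\le\frac1t\sum_{a\le k}\sum_{b\ge1}\psi(tab)\le\frac A{t^2},$$
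so $t\le t_0$. Theorem 2 and (18) give $p(k,n)/F(k,n)\ll E(t_0)$. Since $\log\frac{1-e^{-x}}x\le-c\min(x,1)$, we have $\log E(t_0)\le-c'\min(\lambda,k^2)\to-\infty$, as required.

**Suppose $\lambda$ is bounded.** Then $k\ll n^{1/7}$ and $t_0k^3\to0$. Let $s=t_0e^x$ with $|x|\le1$. Since $sn\ge n^{1/3}$, the factors with $b>n$ in (18) contribute $1+o(1)$. Also
$$\log E(s)=-\frac{sk^4}{16}+O(sk^3+s^2k^6).$$
Hence, uniformly in $x$,
$$sN+\log Z(s)=\log(Ct_0^B)+2t_0N\cosh x+Bx-\frac{\lambda e^x}{16}+o(1).$$

We have $B^2/(t_0N)=\lambda/(4A)\to0$, because $\lambda\to0$ when $k$ is bounded and $A\to\infty$ when $k\to\infty$. Therefore
$$2t_0N\cosh x+Bx\ge2t_0N+\tfrac12t_0Nx^2-o(1).$$
So the minimum over $|x|\le1$ is attained at some $x=o(1)$, and it differs by $o(1)$ from the value at $x=0$. By convexity in $s$, it is the global minimum. Theorem 2 gives $p(k,n)/F(k,n)=e^{-\lambda/16+o(1)}$. ∎
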